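\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathcal P}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\NS}{NS}

\begin{document}
\title[Dynkin diagrams of rank $20$]{Dynkin diagrams of rank $20$ on $K3$ surfaces in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Dynkin type $R$ of rank $20$, we determine all primes $p$ such that $R$ is the type of the singularities of a normal $K3$ surface in characteristic $p$. The prime $2$ and the divisors of $\disc(R)$ are included, and no computer is used. There is at most one such prime, or else those $\ge5$ are exactly the primes $\ge 5$ that do not split in $\Q(\sqrt{\disc(R)})$.
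\end{abstract}

\maketitle

\section{Introduction}
Let $R$ be a \emph{Dynkin type}, that is, a finite sum of diagrams $A_n$, $D_n$, $E_n$, which are called its \emph{components}. We write $L=L(R)$ for its root lattice, taken \emph{positive}-definite, and $d=\disc(R)$ for the discriminant of $L$. An even overlattice of $L$ is \emph{root-free} if all its vectors of norm $2$ lie in $L$.

By a \emph{normal $K3$ surface} we mean a normal projective surface over an algebraically closed field that has a $K3$ surface as its minimal resolution. Its singularities are rational double points, and so they have a Dynkin type. Let $\PP(R)$ be the set of primes $p$ such that $R$ occurs in this way in characteristic $p$. If $\rank(R)\ge20$, the resolution $X$ is supersingular: $\NS(X)$ has rank $22$ and discriminant $-p^{2\sigma}$, where $\sigma\in\{1,\dots,10\}$ is the Artin invariant \cite{Ar}.

Shimada \cite{S1} listed the types of rank $21$ in all characteristics. In \cite{S2} he treated supersingular surfaces with $\rank(R)\le19$ under the assumption $p\nmid 2d$. For rank $20$, Shimada and Zhang \cite{SZ} proved that the primes $p\nmid2d$ in $\PP(R)$ are described by congruences. They computed these congruences by machine for each of the $3058$ types, found that the resulting set is always empty or of density $1/2$, and asked for an explanation independent of their list. They left open the primes dividing $2d$. For those primes, the known cases include the types of extremal (quasi-)elliptic fibrations and the subdiagrams of the types of rank $21$ (see \cite{S1}), the type $10A_2$ \cite{SZ10}, and a single singular point (Matsumoto \cite{Ma}).

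In this paper, we determine $\PP(R)$ for every $R$ of rank $20$. For a prime $l$, there are two even unimodular $\Z_l$-lattices of rank $2$: the hyperbolic plane $U$, and an anisotropic one $N$. We put
$$
\Lambda_{l,0}:=U^{11},\qquad
\Lambda_{l,\sigma}:=U^{10-\sigma}\oplus N\oplus(U^{\sigma-1}\oplus N)(l)\quad(1\le\sigma\le10),
$$
where $(l)$ means that the form is multiplied by $l$.

\begin{definition}
Let $S_l(R)$ be the set of $\sigma\in\{0,\dots,10\}$ such that $M\otimes\Z_l$ embeds primitively into $\Lambda_{l,\sigma}$ for some root-free overlattice $M$ of $L(R)$. We call $R$ \emph{$l$-good} if $0\in S_l(R)$, and \emph{$l$-admissible} if $S_l(R)$ contains a positive integer.
\end{definition}

Most of our work consists in eliminating the lattices from this definition. For rank $20$, Theorems~\ref{thm:odd}, \ref{thm:low} and~\ref{thm:high} decide both properties, for every $l$, by inspection of the diagram. They make the following theorem a complete classification.

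\begin{theorem}\label{thm:main}
Let $R$ be a Dynkin type of rank $20$. Then $R$ is $l$-good for all $l\nmid d$, and the following hold.
\begin{itemize}
\item[(1)] Suppose that $R$ is $l$-good for all $l$. Then $d$ is not a square. A prime $p$ with $p\ge5$ or $p\nmid d$ lies in $\PP(R)$ if and only if it does not split in $\Q(\sqrt d)$. We have $3\in\PP(R)$ if and only if $3$ does not split and $A_8$ is not a component of $R$. We have $2\in\PP(R)$ if and only if $R$ is $2$-admissible.
\item[(2)] Suppose that $R$ fails to be $l$-good for exactly one $l$. Then $\PP(R)=\{l\}$ if $R$ is $l$-admissible, which is automatic for $l\ge5$. Otherwise $\PP(R)=\emptyset$.
\item[(3)] In all other cases $\PP(R)=\emptyset$.
\end{itemize}
\end{theorem}

In particular, the congruences of \cite{SZ} reduce to one Legendre symbol. This gives an explanation of the density $1/2$, though an arithmetic one rather than the geometric one hoped for there.

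\begin{corollary}\label{cor:half}
If $\rank(R)=20$, then the set of $p\in\PP(R)$ with $p\nmid2d$ is empty, or $d$ is not a square and this set consists of all $p\nmid 2d$ with $\left(\frac dp\right)=-1$. The second alternative holds as soon as $\PP(R)$ contains two primes.
\end{corollary}

The next theorem takes the Artin invariant into account. Its first part holds in every rank.

\begin{theorem}\label{thm:LG}
Let $p$ be any prime, and let $\rank(R)\le21$.
\begin{itemize}
\item[(1)] A supersingular $K3$ surface in characteristic $p$ with Artin invariant $\sigma$ is birational to a normal $K3$ surface of type $R$ if and only if $\sigma\in S_p(R)$ and $R$ is $l$-good for all $l\ne p$.
\item[(2)] If $\rank(R)=20$ and $p\in\PP(R)$, these $\sigma$ form an interval. For odd $p$ it is given by Theorem~\ref{thm:odd}. For $p=2$ its maximum is given by Proposition~\ref{prop:sigma2}.
\end{itemize}
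\end{theorem}

\begin{corollary}\label{cor:19}
Let $\rank(R)\le19$. If $R$ occurs on normal supersingular $K3$ surfaces in two different characteristics, then it occurs over $\C$. If $R$ occurs over $\C$, then it occurs with Artin invariant $1$ in every characteristic $p\ge5$.
\end{corollary}

We do not give a closed formula for the \emph{smallest} Artin invariant in characteristic $2$. It is obtained only as a minimum over the root-free overlattices.

The closest earlier result is \cite[Theorem 1.3]{S2}, where the analogue of the symbol in Corollary~\ref{cor:half} appears for $\rank(R)=22-2\sigma\le19$ and $p\nmid2d$. The field $\Q(\sqrt{21})$ appears in \cite{Ma} for $R=A_{20}$. Like \cite{S2,SZ}, we rely on Nikulin's discriminant forms \cite{N2}. The use of binary codes for nodes on $K3$ surfaces goes back to \cite{N1}.

Section~\ref{sec:NS} reduces the problem to one prime at a time. Section~\ref{sec:emb} gives a numerical criterion for a primitive embedding into $\Lambda_{l,\sigma}$, and proves the two corollaries. Sections~\ref{sec:odd} and~\ref{sec:two} evaluate the criterion for odd $l$ and for $l=2$. The last section contains examples.

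\section{N\'eron-Severi lattices and their localizations}\label{sec:NS}
For an even lattice $M$ over $\Z$ or $\Z_l$, we put $Q(x):=(x,x)/2$ and $D_M:=M^\vee/M$. The even overlattices of $M$ correspond to the isotropic subgroups $H\subset D_M$. The overlattice $M_H$ has discriminant group $H^\perp/H$ \cite[Proposition 1.4.1]{N2}. For $H=\ang x$ we write $M_x$, and say that we \emph{adjoin} $x$. We call $H\subset D_L$ root-free if $L_H$ is root-free.

We use two known results.

\begin{theorem}[Artin, Rudakov-Shafarevich, Shioda; see {\cite[\S2.3]{S1}}]\label{thm:RS}
For each prime $p$ and $1\le\sigma\le10$, there is a supersingular $K3$ surface with Artin invariant $\sigma$ in characteristic $p$. The N\'eron-Severi lattice of any such surface is the unique even lattice of signature $(1,21)$ with discriminant group $(\Z/p\Z)^{2\sigma}$ whose dual, if $p=2$, has only integral norms.
\end{theorem}

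\begin{proposition}[Shimada {\cite[\S2]{S2}}]\label{prop:Sh}
A $K3$ surface $X$ is birational to a normal $K3$ surface of type $R$ if and only if some root-free overlattice of $L$ embeds primitively into $\NS(X)(-1)$. The type $R$ occurs over $\C$ if and only if some root-free overlattice embeds primitively into the even unimodular lattice of signature $(19,3)$.
\end{proposition}

\begin{lemma}\label{lem:local}
Let $\Lambda=\NS(X)(-1)$, with $X$ as in Theorem~\ref{thm:RS}. Then $\Lambda\otimes\Z_p\cong\Lambda_{p,\sigma}$, and $\Lambda\otimes\Z_l\cong\Lambda_{l,0}$ for $l\ne p$.
\end{lemma}
\begin{proof}
An even unimodular $\Z_l$-lattice of rank $2j$ is $U^j$ or $U^{j-1}\oplus N$, and the determinant distinguishes the two. This settles $l\ne p$. By Theorem~\ref{thm:RS}, we have $\Lambda\otimes\Z_p=\Lambda_0\oplus\Lambda_1(p)$ with $\Lambda_0,\Lambda_1$ even unimodular. By the determinant, both or neither are sums of copies of $U$. If both were, $\Lambda$ would have an even unimodular overlattice. This is impossible in signature $(21,1)$.
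\end{proof}

Being root-free looks like a global condition. The following lemma shows that it is local.

\begin{lemma}\label{lem:prime}
An isotropic subgroup $H\subset D_L$ is root-free if and only if no class of prime order in $H$ contains a vector of norm $2$.
\end{lemma}
\begin{proof}
Suppose that $H$ is not root-free. Choose a minimal root lattice $L'$ with $L\subsetneq L'\subset L_H$. By Borel and de Siebenthal \cite{BdS}, a maximal root subsystem of full rank spans a sublattice of prime index. Hence a root of $L'$ outside $L$ has prime order in $H$. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LG}\,{\rm(1)}]
The condition is necessary by Proposition~\ref{prop:Sh} and Lemma~\ref{lem:local}. Suppose that it holds, and put $\Lambda=\NS(X)(-1)$. For each $l$ there is a root-free $l$-subgroup $H_l\subset D_L$ such that $L_{H_l}\otimes\Z_l$ embeds primitively into $\Lambda\otimes\Z_l$. By Lemma~\ref{lem:prime}, the overlattice $M$ given by $\bigoplus H_l$ is root-free. We have primitive embeddings $\varphi_l:M\otimes\Z_l\to\Lambda\otimes\Z_l$ for all $l$.

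Since $\rank M\le21$, there is also an embedding over $\mathbb R$. By the Hasse-Minkowski theorem \cite[\S66]{OM}, we may regard $M\otimes\Q$ as a subspace of $\Lambda\otimes\Q$. For almost all $l$, the lattice $M\otimes\Z_l$ is then a primitive sublattice of $\Lambda\otimes\Z_l$. For each remaining $l$, extend $\varphi_l$ to an isometry $g_l$ of $\Lambda\otimes\Q_l$ by Witt's theorem, and replace $\Lambda\otimes\Z_l$ by its image under $g_l^{-1}$. We obtain a lattice in the genus of $\Lambda$ that contains $M$ primitively. It is isomorphic to $\Lambda$ by Theorem~\ref{thm:RS}, and Proposition~\ref{prop:Sh} applies.
\end{proof}

The same argument, applied to the unimodular lattice of signature $(19,3)$, shows:
\begin{equation}\label{eq:C}
\text{a type of rank $\le19$ occurs over $\C$ if and only if it is $l$-good for all $l$.}
\end{equation}

\begin{lemma}\label{lem:square}
Let $\rank(R)=20$.
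\begin{itemize}
\item[(1)] Suppose that $d$ is a square in $\Q_l$. Then $L\otimes\Q_l$ is hyperbolic if $R$ is $l$-good, and is not hyperbolic if $R$ is $l$-admissible.
\item[(2)] If $R$ is $l$-good for all $l$, then $d$ is not a square.
\end{itemize}
\end{lemma}
\begin{proof}
In (1), the orthogonal complement of $L\otimes\Q_l$ in $\Lambda_{l,\sigma}\otimes\Q_l$ has determinant $-1$, so it is a hyperbolic plane. Since $N\oplus N(l)$ is anisotropic, $\Lambda_{l,\sigma}\otimes\Q_l$ is hyperbolic exactly for $\sigma=0$. This proves (1). If (2) failed, $L\otimes\Q_l$ would be hyperbolic for all $l$. A maximal even overlattice of $L$ would then be unimodular, although $8\nmid20$.
\end{proof}

\section{Quadratic forms over $\F_l$ and primitive embeddings}\label{sec:emb}
Let $(V,Q)$ be a quadratic space over $\F_l$, possibly degenerate; $l=2$ is allowed. Put $\rad V:=\{x\mid Q(x)=0,\ (x,V)=0\}$. Then $V$ is the orthogonal sum of $a$ hyperbolic planes, an anisotropic space of dimension $\an(V)\le2$, and $\rad V$. The largest dimension of a subspace on which $Q$ vanishes is $i(V):=a+\dim\rad V$.

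An embedding of $V$ into a non-degenerate space uses one hyperbolic plane for each basis vector of $\rad V$. Hence $V$ embeds into the split space of dimension $2j$ if and only if $i(V)+\an(V)\le j$. It embeds into the non-split space of dimension $2j$ if and only if $i(V)\le j-1$.

For an even $\Z_l$-lattice $M$, let $V_0$ be $M/lM$ with the form $Q\bmod l$. Let $V_1$ be $\rad V_0$ with the form $Q/l\bmod l$, which is well-defined. We put
$$
\alpha:=\an(V_0),\qquad m:=\dim V_1,\qquad \beta:=\an(V_1),\qquad n:=\dim\rad V_1 .
$$
Part (1) below is a form of the local conditions in \cite[Theorem 1.12.2]{N2}.

\begin{proposition}\label{prop:emb}
Let $M$ be an even $\Z_l$-lattice of rank $22-c$.
\begin{itemize}
\item[(1)] $M$ embeds primitively into $\Lambda_{l,0}$ if and only if $\alpha+m\le c$.
\item[(2)] For $1\le\sigma\le10$, it embeds primitively into $\Lambda_{l,\sigma}$ if and only if
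$$\alpha+\beta-n\ge4-c\quad\text{and}\quad|2\sigma-m|\le\alpha+c-2 .$$
\end{itemize}
\end{proposition}
\begin{proof}
We use Hensel's lemma in the following form. Let $P$ be a free $\Z_l$-module with a quadratic form, and let $\Gamma$ be even unimodular. Then an injective form-preserving map $P/lP\to\Gamma/l\Gamma$ lifts to a form-preserving map $P\to\Gamma$. Indeed, suppose that a linear lift $f$ satisfies $Q(fx)-Q(x)=l^jB(x,x)$, with $B$ bilinear and $j\ge1$. Choose a linear $g$ with $(fx,gy)=B(x,y)$. Then $f-l^jg$ preserves the form modulo $l^{j+1}$.

Write $\Lambda_{l,\sigma}=\Lambda_0\oplus\Lambda_1(l)$ with $\Lambda_0,\Lambda_1$ even unimodular. We claim that $M$ embeds primitively if and only if there is a subspace $E\subset V_1$ such that $V_0/E$ embeds into $\Lambda_0/l\Lambda_0$ and $E$ embeds into $\Lambda_1/l\Lambda_1$.

Given a primitive embedding $(\varphi_0,\varphi_1)$, take for $E$ the kernel of $\varphi_0\bmod l$. Conversely, given $E$, write $M=M'\oplus M''$ as a module, with $M''$ reducing to $E$. By Hensel's lemma there is a primitive form-preserving map $\varphi_0:M'\to\Lambda_0$. Since $(M',M'')\subset l\Z_l$, there is a linear $\psi:M''\to\Lambda_0$ with $l(\varphi_0x',\psi x'')=(x',x'')$. The form $(Q-l^2Q\circ\psi)/l$ on $M''$ reduces to the form of $E$. So it is induced by a primitive map $\varphi_1:M''\to\Lambda_1$. Then $x'+x''\mapsto(\varphi_0x'+l\psi x'',\varphi_1x'')$ is a primitive embedding. The claim follows.

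We have $i(V_0)=(22-c-\alpha+m)/2$. For $\sigma=0$ we must take $E=0$, and the condition is $i(V_0)+\alpha\le11$. This proves (1).

For $\sigma\ge1$ the conditions on $E$ are $i(E)\le\sigma-1$ and
\begin{equation}\label{eq:E}
\dim E\ge i(V_0)+\sigma-10=\sigma+1+(m-\alpha-c)/2 .
\end{equation}
Let $a=(m-\beta-n)/2$ be the number of hyperbolic planes in $V_1$. The largest dimension of a subspace $E$ with $i(E)\le\sigma-1$ is
$$\min\{m,\ 2\sigma,\ \sigma-1+a+\beta\}.$$
This is an upper bound, because $\dim E\le2i(E)+2$ and $i(E)\ge i(V_1)-(m-\dim E)$. If $\sigma-1\ge a$, it is attained by the $a$ planes, the anisotropic part, and $\min\{n,\sigma-1-a\}$ dimensions of the radical. If $\sigma-1<a$, it is attained by $\sigma-1$ planes and an anisotropic subspace of dimension $\min\{2,a-\sigma+1+\beta\}$ orthogonal to them. Comparing the three terms of the minimum with \eqref{eq:E} gives (2).
\end{proof}

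\begin{proof}[Proof of Corollaries~\ref{cor:half} and~\ref{cor:19}]
Let $\rank(R)=20$ and $l\nmid d$. Then $m=0$, and $\alpha$ is $0$ or $2$ according as $d$ is or is not a square in $\Q_l$. Hence
\begin{equation}\label{eq:unram}
S_l(R)=\{0\}\ \text{ if $d$ is a square in $\Q_l$},\qquad S_l(R)=\{0,1\}\ \text{ otherwise}.
\end{equation}
If $\PP(R)$ contains a prime not dividing $d$, or contains two primes, then $R$ is $l$-good for all $l$ by Theorem~\ref{thm:LG}\,(1). Corollary~\ref{cor:half} follows from that theorem, \eqref{eq:unram} and Lemma~\ref{lem:square}\,(2).

The first assertion of Corollary~\ref{cor:19} follows in the same way from \eqref{eq:C}. For the second, choose a root-free $M$ with $\alpha+m\le c$ at $p$. Since $p\ge5$, the group $D_L$ has no element of order $p^2$, so $n=0$. Now $c\ge3$ and $\alpha+\beta\equiv\alpha+m\equiv c\bmod 2$. Thus $\alpha+m+c\ge\alpha+\beta+c\ge4$, and Proposition~\ref{prop:emb}\,(2) holds for $\sigma=1$.
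\end{proof}

From now on $\rank(R)=20$. For a fixed $l$, we call an overlattice \emph{good} if $\alpha+m\le2$, and \emph{admissible} if $\alpha+\beta-n\ge2$. An admissible root-free overlattice contributes to $S_l(R)$ the positive integers in the interval
\begin{equation}\label{eq:interval}
[(m-\alpha)/2,\ (m+\alpha)/2],
\end{equation}
whose right end is an integer between $1$ and $10$.

\begin{lemma}\label{lem:split}
Let $M$ be an even $\Z_l$-lattice, and let $K\subset D_M$ be isotropic with $K\cap lD_M=0$, so that $K\cong\F_l^j$ for some $j$. Then there are orthogonal decompositions $M=P(l)\oplus M'$ and $M_K=P'\oplus M'$, with $P$ and $P'$ unimodular of rank $2j$. If $l$ is odd or $\alpha(M)\ne1$, then $P\cong P'\cong U^j$.
\end{lemma}
\begin{proof}
The orthogonal complement of the $l$-torsion of $D_M$ is $lD_M$. So we can choose lifts $x_i$ of a basis of $K$, and $y_i\in M^\vee$ with $ly_i\in M$, such that $l(x_i,y_{i'})\equiv\delta_{ii'}\bmod l$. The vectors $lx_i,ly_i$ pair with $M$ into $l\Z_l$, and their Gram matrix is $l$ times a unimodular matrix. They therefore span an orthogonal summand $P(l)$, and the vectors $x_i,ly_i$ span $P'$. Under the last hypothesis, $Q(ly_i)\equiv0\bmod l$. Then $P$ is even, and the $lx_i$ and the $ly_i$ span totally singular subspaces of dimension $j$ in $P/lP$ and $P'/lP'$, respectively.
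\end{proof}

\section{Odd prime integers}\label{sec:odd}
Let $l$ be odd. The \emph{$l$-components} of $R$ are the components $A_{lw-1}$, which have \emph{weight} $w$, and for $l=3$ also the components $E_6$, which have weight $2$. Let $w_1,\dots,w_m$ be their weights. Let $d_0$ be the product of the discriminants of the other components; if $l=3$, multiply it by $-1$ for each $E_6$.

Over $\Z_l$ we have $A_{j-1}\cong A_{j-2}\oplus\ang{j(j-1)}$ for $l\mid j$, and over $\Z_3$ we have $E_6\cong D_5\oplus\ang{12}$. Hence $V_1$ is $\F_l^m$ with the form $-\frac12\sum w_ix_i^2$, and the invariants of $L\otimes\Z_l$ are as follows.
\begin{itemize}
\item $\alpha=1$ if $m$ is odd. If $m$ is even, then $\alpha=0$ when $(-1)^{m/2}d_0$ is a square modulo $l$, and $\alpha=2$ otherwise.
\item $\beta=\an(\sum w_ix_i^2)$.
\item $n$ is the number of components $A_8$ and $A_{17}$ if $l=3$, and $n=0$ if $l\ge5$.
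\end{itemize}
For $l\ge5$ put $k:=(m-\beta)/2$, except that $k:=(m-\beta)/2-1$ if $l=5$ and the $5$-components form $2A_4$, $3A_4$ or $4A_4$. For $l=3$ define $k$ by the first line that applies:
$$
k:=\begin{cases}
4&\text{if $R=10A_2$,}\\
3&\text{if $R=9A_2+2A_1$,}\\
2&\text{if $R=A_8+6A_2$, or the weights $w_i\le2$ have sum at least $8$,}\\
1&\text{if some of the weights have sum exactly $6$,}\\
0&\text{otherwise.}
\end{cases}
$$

\begin{theorem}\label{thm:odd}
{\rm(1)} Suppose that $l\ge5$, or that $l=3$ and $R$ has no component $A_{17}$ and at most one $A_8$. Then $R$ is $l$-good if and only if $\alpha+m-2k\le2$. It is $l$-admissible if and only if $\alpha+\beta-n\ge2$, and then the positive elements of $S_l(R)$ are the $\sigma\ge1$ with
$$(m-\alpha)/2-k\le\sigma\le(m+\alpha)/2 .$$
{\rm(2)} Suppose that $R$ has a component $A_{17}$ or two components $A_8$. Then $S_3(R)$ is $\{0,1\}$ for $A_{17}+A_3$ and $A_{17}+A_2+A_1$, is $\{1,2\}$ for $2A_8+2A_2$, and is $\{0\}$ otherwise.
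\end{theorem}
\begin{proof}
The $l$-torsion of $D_L$ is $\F_l^m$. The minimal norm in the class $(x_i)$, where $0\le x_i<l$, is
\begin{equation}\label{eq:norm}
\textstyle\sum w_i\,x_i(l-x_i)/l
\end{equation}
(see \cite[Chapter 4]{CS}). Let $H$ be a root-free $l$-subgroup of $D_L$.

(1) We have $H\cap lD_L=0$. This needs proof only for $l=3$ and one component $A_8$, and there the classes of order $3$ in $3D_L$ have norm $2$. By Lemma~\ref{lem:split}, the lattice $L_H$ has the invariants $\alpha$, $m-2\dim H$, $\beta$, $n$. In view of \eqref{eq:interval}, it remains to show that the largest value of $\dim H$ is $k$.

Let $l\ge5$. A non-zero term of \eqref{eq:norm} is not an integer, and it equals $(l-1)/l$ or is at least $2(l-2)/l$. So \eqref{eq:norm} equals $2$ exactly when $l=5$ and the class is a non-zero isotropic class supported on two components $A_4$. If $l\ge7$, or if there is at most one $A_4$, every isotropic subspace is thus root-free. The remaining cases have $l=5$:
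\begin{itemize}
\item For $2A_4$ and $3A_4$, every non-zero isotropic vector has exactly two non-zero coordinates. So $H=0$.
\item For $4A_4$, a non-zero element of $H$ therefore has no zero coordinate. So $\dim H\le1$, and $(1,1,2,2)$ attains this bound.
\item For $A_9+2A_4$, take $H=\ang{(1,2,2)}$.
\item For $5A_4$, take $H=\ang{(1,1,1,1,1),(0,1,2,3,4)}$.
\end{itemize}

Let $l=3$. Define the weight of $x$ to be the sum of the $w_i$ with $x_i\ne0$. Then \eqref{eq:norm} is $2/3$ times the weight. A component of weight $w$ has rank at least $3w-1$. So the total weight $t$ of the support of $H$ is at most $10$, with equality only for $10A_2$. Moreover, $t=9$ forces all weights to be $\le2$, unless $R=A_8+6A_2$. The condition on $H$ is that all non-zero weights are $6$ or $9$.

If $\dim H=2$, the average non-zero weight is $3t/4$, so $t\ge8$. If $t=8$, all non-zero weights are $6$. Each component of the support is missed by some non-zero element, and so has weight $\le2$. Conversely, if the weights $\le2$ have sum at least $8$, form four disjoint groups of weight $2$ and use the ternary $[4,2,3]$ code, with one coordinate for each group. For $A_8+6A_2$, form three groups of weight $3$ and use $x+y+z=0$. If neither construction applies, then $t\le8$, and $H\ne0$ is possible exactly when some weights have sum $6$.

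The elements of $H$ vanishing on a given component form a subspace of codimension $\le1$. So $\dim H\ge3$ requires $t-w_i\ge8$ for each component of the support, and hence nine components $A_2$. In the same way, dimension $4$ requires ten, and dimension $5$ is impossible. Shortening the ternary Golay code $[12,6,6]$ gives dimensions $3$ and $4$.

(2) The norm of a class of order $9$ has denominator $9$, so $H$ is killed by $3$. By \eqref{eq:norm}, either $H=0$, or $H=\ang z$ with $z$ of weight $6$ supported on $A_{17}$ or $2A_8$. Adjoining $z$ replaces $\ang{306}$ by $\ang{34}$, or $\ang{72}^2$ by $\ang{16}\oplus\ang{144}$. The invariants $(\alpha,m,\beta,n)$ are as follows.
$$
\begin{array}{l|c|c}
R&L&L_z\\ \hline
A_{17}+A_3&(1,1,0,1)&(2,0,0,0)\\
A_{17}+3A_1&(1,1,0,1)&(0,0,0,0)\\
A_{17}+A_2+A_1&(0,2,1,1)&(1,1,1,0)\\
2A_8+(\text{a type without }A_2)&(0\text{ or }2,2,0,2)&(1,1,0,1)\\
2A_8+A_2+2A_1&(1,3,1,2)&(0,2,1,1)\\
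2A_8+2A_2&(0,4,2,2)&(1,3,2,1)
\end{array}
$$
Now apply Proposition~\ref{prop:emb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:LG}\,(1), Lemma~\ref{lem:square} and \eqref{eq:unram}, only the assertions on odd primes $l\mid d$ remain. The types in Theorem~\ref{thm:odd}\,(2) are checked directly, so assume that part (1) of that theorem applies.

Suppose that $R$ is $l$-good. Then $\alpha+\beta+n\le\alpha+m-2k\le2$. If $n=1$, then $R$ is not $l$-admissible. If $n=0$, then $\alpha+\beta\in\{0,2\}$ is the dimension of the anisotropic part of $L\otimes\Q_l$. It equals $2$ exactly when $d$ is not a square in $\Q_l$. This proves (1).

If $l\ge5$ and $R$ is not $l$-admissible, then $\alpha=\beta=0$ and $m-2k\le2$, so $R$ is $l$-good. This completes (2).
\end{proof}

\section{The prime integer $2$}\label{sec:two}
\subsection{The criteria}
A \emph{word} is a set $W$ of vertices of the diagram such that every vertex has an even number of neighbours in $W$. Its \emph{weight} is $|W|$. Under symmetric difference the words form a group, which we identify with the $2$-torsion of $D_L$ by $W\mapsto\frac12\sum_{v\in W}v$. Let $\lambda$ be its dimension. The non-zero words of a component have the following weights:
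$$
A_{2j-1}:\ j,\qquad D_{2j+1}:\ 2,\qquad D_{2j}:\ 2,j,j,\qquad E_7:\ 3 .
$$
The minimal norm in the class $W$ is $|W|/2$. By Lemma~\ref{lem:prime}, \emph{an isotropic $2$-subgroup of $D_L$ is root-free if and only if it contains no word of weight $4$.}

An \emph{octad} is a word of weight $8$. An isotropic cyclic $2$-group containing an octad is thus root-free. A \emph{triangle} is a set of three octads with sum zero. It covers $12$ vertices, and any two of its octads meet in $4$ vertices.

Let $\gamma(R)$ be the product of the following numbers over the components:
$$
\begin{array}{c|c|c|c}
A_{4j+1},\,D_{4j+2},\,E_7&A_{4j-1},\,D_{4j}&D_a\ (a\text{ odd})&\text{odd discriminant }e\\ \hline
0&(-1)^j&\left(\frac2a\right)&\left(\frac2e\right)
\end{array}
$$
Let $R\setminus W$ be the diagram obtained by deleting $W$ and all its neighbours. If $4$ divides $|W|$, put
$$\gamma(W):=(-1)^{|W|/4}\,\gamma(R\setminus W).$$
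For the empty word this is $\gamma(R)$.

We put $D_3:=A_3$. The letter $F$ stands for any $D_a$ with $a\ge3$ odd; for example, $D_5+A_3$ is of the form $2F$. Write $R=R_h+R'$, where $R_h$ is the sum of the components $F$, $A_7$, $A_{11}$, $A_{15}$, $A_{19}$.

Let $\chi$ be the union of the non-zero words of the components $A_{4j+1}$ and $E_7$ and the words of weight $2$ of the components $D_{4j+2}$. Put $\kappa:=|\chi|$. Let $b\in\Z/8\Z$ be the sum of $1$ for each $A_1,A_9,A_{17}$, of $-1$ for each $A_5,A_{13},E_7$, and of $2j$ for each $D_{2j}$. Then $b\equiv\kappa\bmod4$. Finally put $\varepsilon:=b-\rank(R')\in\Z/8\Z$.

\begin{theorem}\label{thm:low}
Suppose that $R_h$ contains no octad, that is, $R_h$ is one of
$$0,\ F,\ A_7,\ A_{11},\ A_{19},\ 2F,\ A_7+F,\ A_{11}+A_7,\ 3F.$$
{\rm(1)} $R$ is $2$-good if and only if $\lambda=0$, or $R$ is $D_{16}+A_4$ or $2D_6+D_4+A_3+A_1$, or $\gamma(R)\ne-1$ and one of the following holds:
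\begin{itemize}
\item $\lambda=2$;
\item $\lambda=4$, and there is an octad $W$ with $\gamma(W)\ne-1$;
\item $\lambda=6$, and there is a triangle whose three octads have $\gamma(W)\ne-1$.
\end{itemize}
{\rm(2)} $R$ is $2$-admissible if and only if one of the following holds:
\begin{itemize}
\item $R_h=0$ and $b\ne0$;
\item $R_h=0$, $b=0$, $\kappa\ne4$ and $\gamma(\chi)=-1$;
\item $R_h$ is $F$, $A_{11}$ or $A_{19}$;
\item $R_h=A_7$ and $b=\pm3$;
\item $R_h$ has two components, and $\gamma(W)=-1$ for some word $W$, possibly empty, whose weight is a multiple of $4$ other than $4$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:high}
Suppose that $R_h$ contains an octad. Then $R_h$ appears in the following table, which gives necessary and sufficient conditions.
\begin{center}\rm\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|p{5.7cm}|p{3.1cm}}
$R_h$&$R$ is $2$-good&$R$ is $2$-admissible\\ \hline
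$A_{15}$, $A_{15}+F$&$R$ is none of $A_{15}+5A_1$, $A_{15}+D_5$, $A_{15}+A_3+2A_1$&always\\
$A_{11}+F$&$\lambda\le4$, and $R'$ is none of $D_4$, $E_6$, $3A_2$, $A_5+A_1$&$\varepsilon\ne6$\\
$A_{11}+2F$&$\lambda=4$&always\\
$A_{11}+3F$&always&never\\
$2A_7$&$R'$ is one of $A_6$, $A_4+A_2$, $D_4+A_2$, $A_5+A_1$, $2A_2+2A_1$&$R$ is not $2$-good\\
$2A_7+F$&always&always\\
$2A_7+2F$, $A_7+4F$&never&always\\
$A_7+2F$&$R'$ is $A_2+A_1$, $2A_2+A_1$ or $A_4+A_1$&$\varepsilon\in\{0,2\}$\\
$A_7+3F$&$\gamma(R)=1$&$\gamma(R)\ne1$\\
$4F$&$R$ is $D_7+3A_3+A_4$ or $2D_5+2A_3+2A_2$&$\varepsilon=0$, and either $\gamma(R)=-1$ or $\kappa\ge4$\\
$5F$&never&never\\
$6F$&never&$R\ne D_5+5A_3$
\end{tabular}
\end{center}
\end{theorem}

\subsection{Invariants of overlattices}
Let $M$ be an even overlattice of $L$ of $2$-power index. All invariants refer to $M\otimes\Z_2$. Let $V(M)$ be the $2$-torsion of $D_M$, with the forms
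$$w(x):=2(x,x)\bmod4,\qquad\ang{x,y}:=2(x,y)\bmod2 .$$
On words, $w$ is the weight modulo $4$. The radical of $\ang{\ ,\ }$ is $V^h(M):=V(M)\cap2D_M$. Let $\lambda(M)$ and $h(M)$ be the dimensions of $V(M)$ and $V^h(M)$. The number $\lambda(M)$ is even, since it is the corank of a maximal unimodular summand of $M$.

An element $x$ is \emph{characteristic} if $\ang{x,y}\equiv w(y)\bmod2$ for all $y$. These elements form a coset of $V^h(M)$. For $M=L$, the space $V^h$ consists of the words of $R_h$, and $\chi$ is characteristic.

Let $\gamma(M)$ be the sign of the average of $(-1)^{Q}$ over $M$, so that $\alpha=1-\gamma(M)$. It is non-zero exactly when $w$ takes only even values. In that case it equals $\left(\frac2{\det M_0}\right)$ for a maximal unimodular summand $M_0$. Hence $\gamma(L)=\gamma(R)$. If $h(M)$ is odd, then $\gamma(M)=0$.

The Gauss sum $G(M):=\sum_{x\in V(M)}\sqrt{-1}^{\,w(x)}$ vanishes if $w\ne0$ on $V^h(M)$. Otherwise its argument is $2\pi B(M)/8$, where $B(M)\in\Z/8\Z$ is Brown's invariant \cite{Br}. The Brown invariant of $L(R')$ is $b$. Let $s(M)$ be the sign of the real part of $G(M)$. Below, $[\,\cdot\,]$ is $1$ if the enclosed statement is true and $0$ otherwise.

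\begin{lemma}\label{lem:crit}
$M$ is good if and only if $\lambda(M)=0$, or $\lambda(M)=2$ and $\gamma(M)\ne-1$. It is admissible if and only if
$$[s(M)\le0]+[\gamma(M)=-1]>\lfloor h(M)/2\rfloor .$$
In particular, it is neither if $h(M)\ge3$. If $h(M)=2$, a good $M$ has $\gamma(M)=1$ and an admissible $M$ has $\gamma(M)=-1$.
\end{lemma}
\begin{proof}
Multiplication by $2$ identifies $\{x\in V(M)\mid w(x)\text{ is even}\}$, equipped with $w/2$, with $V_1$. Hence $m=\lambda(M)-[\gamma=0]$ and $\beta=1-s$. The first assertion follows.

The space $V_1$ is the orthogonal complement of a characteristic element, and it contains this element exactly when $h$ is even. So the radical of the bilinear form of $V_1$ has dimension $h+[\gamma=0,\ h\text{ even}]$. This dimension also equals $n+[s=0]$. Therefore
$$\alpha+\beta-n=2[s\le0]+2[\gamma=-1]-2\lfloor h/2\rfloor. \qedhere$$
\end{proof}

\begin{lemma}\label{lem:steps}
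{\rm(1)} Let $z=2y$ be a non-zero isotropic element of $V^h(M)$. Then $V(M_z)=(V(M)+\ang y)/\ang z$ and $\lambda(M_z)=\lambda(M)$. We have $\gamma(M_z)=\gamma(M)$ if $w(y)$ is even, and $\gamma(M_z)=0$ otherwise. If $\ang{y,f}=1$ for some $f\in V^h(M)$, then $V^h(M_z)=(V^h(M)\cap y^\perp)/\ang z$, and $h$ drops by $2$.

{\rm(2)} Let $K\subset V(M)$ be isotropic with $K\cap V^h(M)=0$. Then $\lambda(M_K)=\lambda(M)-2\dim K$, while $h$, $s$ and $B$ are unchanged. If $\gamma(M)\ne0$, then $\gamma(M_K)=\gamma(M)$. If $\gamma(M)=0$, then $\gamma(M_K)\ne0$ exactly when $K$ contains a characteristic element $x$, and then $\gamma(M_K)=\gamma(M_x)$.
\end{lemma}
\begin{proof}
(1) The formula for $V(M_z)$ follows from $D_{M_z}=z^\perp/\ang z$. Since $\lambda$ is unchanged, a maximal unimodular summand of $M$ is one of $M_z$. This gives $\gamma(M_z)$. In the last case no element of $y+V(M)$ is orthogonal to $f$, which gives the radical.

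(2) Apply Lemma~\ref{lem:split}. The Gauss sum of $P(2)$ is positive, because $w$ vanishes on the subspace $K$ of half dimension. Finally, $w$ is even on $V(M_K)=K^\perp/K$ exactly when $K+V^h(M)$, or equivalently $K$, contains a characteristic element.
\end{proof}

A \emph{base} is a root-free lattice obtained from $L$ by a sequence, possibly empty, of steps as in (1). If $M$ is root-free and $M^\flat$ is a maximal base contained in $M$, then $M=(M^\flat)_K$ with $K$ as in (2). We then say that $M$ lies \emph{over} $M^\flat$.

\begin{lemma}\label{lem:sign}
A word $W$ of weight divisible by $4$ is characteristic for $L$ if and only if $\gamma(W)\ne0$. If $\gamma(R)=0$ and $W$ is characteristic for a base $M^\flat$, then $\gamma(M^\flat_W)=\gamma(W)$.
\end{lemma}
\begin{proof}
Put $u=\frac12\sum_{v\in W}v$. No two vertices of $W$ are adjacent, and each neighbour of $W$ is adjacent to exactly two of them. Hence, for $x=\sum x_vv\in L$,
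$$
Q(x+u)\equiv\frac{|W|}4+\sum_{v\in R\setminus W}x_v+\sum_{\text{edges }vv'}x_vx_{v'}\mod2 .
$$
Sum $(-1)^{Q(x+u)}$ over the coordinates in $W$. The result is zero unless, for each vertex of $W$, the coordinates of its neighbours have even sum. The neighbours of $W$ form the edges of a forest with vertex set $W$, so all their coordinates must then be even. Thus the average of $(-1)^Q$ over $L+u$ has sign $\gamma(W)$. This average is non-zero exactly when $Q(x)+(x,u)$ is even on the radical of the bilinear form of $L/2L$, that is, when $W$ is characteristic.

If $\gamma(R)=0$, we obtain $\gamma(L_W)=\gamma(W)$. Under the last hypothesis, both $L_W$ and $M^\flat_W$ have non-zero $\gamma$, and $\lambda(L_W)=\lambda(M^\flat_W)=\lambda-2$. So they share a maximal unimodular summand and have the same $\gamma$.
\end{proof}

We will often use the following base. Let $z$ be a word of $R_h$ of weight $8$ or $12$ that contains the word $f$ of a component $F$. Write $z=2y$ with $y$ supported on the same components. Then $y$ pairs to $1$ with the words of the components $F$ and $A_{11}$ in $z$, and to $0$ with that of $A_7$. By Lemma~\ref{lem:steps}\,(1),
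\begin{equation}\label{eq:plane}
V(L_z)=\{0,f,y,y+f\}\perp V^h(L_z)\perp V(L(R')),\qquad h(L_z)=h(L)-2 .
\end{equation}
Here $w(y)=w(y+f)=j$, where $2j$ is the sum over the components in $z$ of $a$ for $D_a$, of $6$ for $A_7$, and of $9$ for $A_{11}$. If $w$ vanishes on $V^h(L_z)$, then $B(L_z)=2j+b$.

If $R_h=3F$, the only base is $L$. If $R_h=5F$, two different octads of $R_h$ have a sum of weight $4$, so the bases are $L$ and the lattices $L_z$. In both cases all bases have $h\ge3$, so $R$ is neither $2$-good nor $2$-admissible.

\begin{lemma}\label{lem:bound}
Suppose that $M$ is root-free and good. Then $d$ is not a power of $4$. Either $\lambda\le6$ or $R=2D_6+D_4+A_3+A_1$. If $\lambda=6$, then $M/L$ contains a triangle, and each non-zero word in $M/L$ belongs to a triangle.
\end{lemma}
\begin{proof}
The first assertion follows from Lemma~\ref{lem:square}\,(2) and \eqref{eq:unram}. The words in $H=M/L$ form a binary code of minimal weight $\ge8$, whose dimension is the length of $H$. Since $D_M=H^\perp/H$ has length $\le2$, this dimension is at least $e:=\lambda/2-1$.

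Let $\nu$ be the number of vertices that lie in some word. Checking each component gives
\begin{equation}\label{eq:nu}
\nu\le(20+\lambda)/2=e+11,
\end{equation}
with equality only if all components are of the form $A_{2j-1}$ or $D_{2j}$. The Griesmer bound \cite[Chapter 17]{MS} says that a binary code of minimal weight $\ge8$ and dimension $r$ has length $\ge12$ if $r=2$, and length $\ge r+11$ if $r\ge3$.

If $e=2$, the three non-zero weights of any two-dimensional subcode have sum at most $26$, so they all equal $8$.

If $e\ge3$, equality holds in \eqref{eq:nu}. Let $e\ge4$. Two of the $\nu$ vertices cannot lie in exactly the same words, since shortening would give a code of dimension $e-1$ and length $e+9$. So all components are $A_1$ or $D_4$. Then $d$ is a power of $4$, a contradiction.

Let $e=3$. In the same way, three of the $\nu$ vertices cannot lie in exactly the same words. So $R=x_1A_1+x_3A_3+x_4D_4+x_6D_6$. From $\rank(R)=20$ and $\lambda=8$ we get $x_1+x_4=2$. As $d$ is not a power of $4$, we have $x_1=x_4=1$ and $x_3+2x_6=5$. The values $x_3=3,5$ have been excluded above.
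\end{proof}

\subsection{Proof of Theorem~\ref{thm:low}}
The only base is $L$. So the root-free lattices are the $L_K$, where $K$ is a group of words whose weights are multiples of $4$ other than $4$.

(2) Apply Lemmas~\ref{lem:crit}--\ref{lem:sign}. If $R_h=0$, then $B=b$ is even, so $s\le0$ means $b\ne0$; and $\chi$ is the only characteristic word. If $R_h=A_7$, then $B=b$ is odd, so $s\le0$ means $b=\pm3$. In all other cases $R_h$ has a word of weight $\equiv2\bmod4$, so $s=0$. Finally, $\gamma(L_K)=-1$ if and only if $\gamma(W)=-1$ for some $W\in K$. This gives the list.

(1) The case $\lambda=0$ is clear. Let $R=2D_6+D_4+A_3+A_1$. Let $v,v'$ be words of $D_6$ of weights $2,3$. Let $u_1,u_2,u_3$, $f$ and $e$ be the non-zero words of $D_4$, $A_3$ and $A_1$. The words
$$(v',v,u_1,0,e),\qquad(v,v',u_2,0,e),\qquad(v,v,u_3,f,0)$$
generate a group $K$ with seven octads. Then $\lambda(L_K)=2$ and $h=1$, so $L_K$ is good. By Lemma~\ref{lem:bound} we may now assume $2\le\lambda\le6$.

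Suppose that $\gamma(R)=-1$. Then $L_K$ is good exactly when $\dim K=\lambda/2$. This forces $h=0$, so all components of even discriminant are of the form $D_{4j}$. For $\lambda=2$ this leaves $D_{16}+A_4$, which does have an octad. For $\lambda=4$, the Griesmer bound forces equality in \eqref{eq:nu}; then $d=16$, contrary to Lemma~\ref{lem:bound}. For $\lambda=6$ the Griesmer bound contradicts \eqref{eq:nu}.

Suppose that $\gamma(R)\ne-1$. If $\dim K=\lambda/2$, a hyperplane of $K$ without a non-zero characteristic word also gives a good lattice. Hence $R$ is $2$-good if and only if there is a $K$ of dimension $\lambda/2-1$ with $\gamma(W)\ne-1$ for all $W\in K$. For $\lambda=6$, such a $K$ is a triangle together with $0$. For $\lambda=4$ we have $\nu\le12$. A word $W$ of weight $12$ would then force all components to be of the form $A_{2j-1}$ and $R\setminus W$ to be empty, so that $\gamma(W)=-1$. Thus the non-zero word of $K$ is an octad. \qed

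\subsection{Proof of Theorem~\ref{thm:high}}
The words of $F,A_7,A_{11},A_{15}$ have weights $2,4,6,8$, which gives the first column. We have $\rank(R')\le8$. A component of $R'$ contributes to $\varepsilon$ as follows:
$$
A_1,\,D_{2j},\,E_7,\,E_8,\,A_8:\ 0,\qquad A_5,\,A_6,\,E_6:\ 2,\qquad A_4:\ 4,\qquad A_2:\ 6 .
$$
We use Lemmas~\ref{lem:crit}--\ref{lem:bound} throughout, and disregard bases with $h\ge3$. Over $\Z_2$ we have $A_{r-1}\cong A_{r-2}\oplus\ang{r(r-1)}$ for even $r$, and $D_a\cong A_{a-1}\oplus\ang{4a}$ for odd $a$. The row $5F$ is already proved.

\smallskip\noindent\emph{Case 1: $R_h=A_{15}$ or $A_{15}+F$.}
Adjoining the octad $z=2y$ of $A_{15}$ replaces $\ang{240}$ by $\ang{60}$. Over $\Z_2$ it thus turns $A_{15}$ into $D_{15}$, whose word is $y$.

If $R_h=A_{15}$, then $L_z$ has $h=1$ and $s=0$, so it is admissible. It is good if $\lambda=2$. If $\lambda=4$, then $R'$ is $D_4+A_1$ or $A_2+3A_1$. It has a word $W$ of weight $2$, and adjoining $y+W$ gives a good lattice. If $R'=5A_1$, there is no triangle.

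If $R_h=A_{15}+F$ and $f$ is the word of $F$, adjoining $y+f$ gives $D_{20}$, $D_{18}+2A_1$ or $D_{18}+A_2$ over $\Z_2$. These have $h=0$ and $B=4,4,2$, so they are admissible. The third is good. For the first two, $d$ is a power of $4$.

\smallskip\noindent\emph{Case 2: $R_h=A_{11}+F$, $A_{11}+2F$ or $A_{11}+3F$.}
A triangle cannot meet the word of $A_{11}$, and only nine vertices lie outside $A_{11}$. So a $2$-good $R$ has $\lambda\le4$. Use \eqref{eq:plane} for the octad $z$ of $A_{11}+D_a$ with $a$ minimal. Then $j=(9+a)/2$.

If $\lambda=2$, put $M=L_z$. If $\lambda=4$, the other components have a word $W$ with $|W|\equiv-j\bmod4$, unless they form $A_5+A_1$ or $D_4$. Adjoin $y+W$ to obtain $M$. This element pairs to $1$ with $f$, so it is neither in $V^h$ nor characteristic. In both cases $\lambda(M)=2$. Moreover $\gamma(M)=\gamma(L_z)$, which is $0$ for odd $j$ and $\gamma(R)$ for even $j$. It equals $-1$ only for $R'=E_6$ and $R'=3A_2$. So $R$ is $2$-good apart from the four listed exceptions.

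Let $R_h=A_{11}+F$. Then $h(L_z)=0$ and $B(L_z)=2+\varepsilon$, so $L_z$ is admissible if $\varepsilon\ne6$. This applies to $R'=E_6$, $3A_2$, $A_5+A_1$. For these $d$ is a square, so $R$ is not $2$-good by Lemma~\ref{lem:square}. For $R=A_{11}+D_5+D_4$, the base $L$ has $h=2$ and $\gamma=-1$, and each non-zero isotropic element of $V(L_z)$ contains a word of weight $4$. So this $R$ is not $2$-good either. If $\varepsilon=6$, then $R'$ is $A_2$, $A_2+2A_1$, $A_2+4A_1$ or $A_2+D_4$. Then $L$ has finite index in the root lattice of $A_{11}+D_7+A_2$, a $2$-good type with square discriminant. By Lemma~\ref{lem:square}, $R$ is not $2$-admissible.

For $A_{11}+2F$, the lattice $L_z$ has $h=1$ and $s=0$, so it is admissible. For $A_{11}+3A_3$, a second step of Lemma~\ref{lem:steps}\,(1) always produces a word of weight $4$. An octad gives a base with $h=2$ and $\gamma=1$. The word of weight $12$ gives a base with $h=2$ and $j=9$, whose characteristic elements $f+V^h$ all have $w=2$. No lattice over these bases has $\gamma=-1$.

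\smallskip\noindent\emph{Case 3: $R_h=2A_7$.}
Adjoining the octad $z$ of $R_h$ replaces $\ang{56}^2$ by $\ang{28}^2$. Over $\Z_2$ it thus turns $2A_7$ into $2D_7$, whose words of weight $2$ are the classes $f_\pm=(2,\pm2)\in(\Z/8\Z)^2$. The bases are $L$ and $L_z$. Both have $h=2$, and $s(L_z)=0$. Put $g:=\gamma(R'\setminus\chi)$, except that $g:=-1$ for $R'=6A_1$. Then $g=1$ for the five types $R'$ in the table, and $g=-1$ for the seven others. We find the root-free $M$ with $\gamma(M)\ne0$.

If $\kappa=0$, then $\gamma(M)=g$ always. If $\kappa=2$ or $6$, the isotropic characteristic elements are $f_\pm+\chi$, over $L_z$. They give root-free lattices, and Lemma~\ref{lem:sign} for the diagram $2D_7+R'$ shows that the sign is $g$. If $\kappa=4$, the union of $\chi$ and the word of one $A_7$ can be adjoined to either base, and gives the sign $g$. The only other possibility is to adjoin the word $\chi+z$ of weight $12$ to $L$. For $R'=A_5+A_1$ this gives $\gamma=-1$ and $s=1$. For $R'=A_2+4A_1$ it gives $\gamma=1$, but $\lambda=6$ and the word is not in a triangle. So it leads to no good or admissible lattice.

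Thus $R$ is $2$-admissible exactly when $g=-1$, and it can be $2$-good only when $g=1$. In the latter case the lattices just found include a good one, except for $R'=D_4+A_2$. There we adjoin $f_++u$, with $u$ a non-zero word of $D_4$.

\smallskip\noindent\emph{Case 4: $R_h=2A_7+F$.}
In the standard coordinates on the $2$-part of $D_L$, adjoin
$$
\begin{array}{ll}
(1,3,1,0)&\text{for }2A_7+D_5+A_1,\\
(1,3,1,1)&\text{for }2A_7+A_3+A_1+A_2,\\
(1,3,1,1,0,0)\text{ and }(4,0,2,0,1,1)&\text{for }2A_7+A_3+3A_1.
\end{array}
$$
These groups are isotropic, and their non-zero words are octads. The $2$-part of $D_M$ has order $8$ and even length, so it is $\Z/4\Z\times\Z/2\Z$. Hence $\lambda(M)=2$, $h=1$ and $s=0$, and $M$ is both good and admissible.

\smallskip\noindent\emph{Case 5: $R=2A_7+2A_3$ or $A_7+4A_3+A_1$.}
Here $d$ is a power of $4$, so $R$ is not $2$-good. Let $f_i$ be the words of the components $A_3$. For the first type, adjoin $f_++f_1$ and $f_-+f_2$. The non-zero words so obtained form a triangle. Over $\Z_2$ the result is $2D_{10}$, with $h=0$ and $B=4$.

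For the second type, let $u$ and $e$ be the words of $A_7$ and $A_1$. Adjoin the octads $2y_1=u+f_1+f_2$ and $2y_2=u+f_3+f_4$. Then $V(M)$ is the orthogonal sum of the spans of $\{y_1,f_1\}$, $\{y_2+f_1,f_3\}$, $\{e\}$ and $\{u\}$. So $h=1$ and $B=4+0+1=5$. Both lattices are admissible.

\smallskip\noindent\emph{Case 6: $R_h=A_7+2F$.}
The only relevant base is $L_z$, with $h=1$ and $B=3+\varepsilon$. It is admissible exactly for $\varepsilon\in\{0,2\}$. A good $M$ has $\dim V(M)/V^h(M)=1$, so $B=\pm1$ and $\varepsilon\in\{4,6\}$. Then $R'$ is the sum of one of $A_2$, $2A_2$, $A_4$ and some components $A_1$, $D_4$.

If $\lambda=4$, we get the three types in the table. For $A_2+A_1$ we have $j=8$ and adjoin $y$. For the other two we have $j=7$ and adjoin $y+\chi$. If $\lambda=6$, a triangle containing $z$ would give a word of weight $4$ in $3A_1$ or $D_4+A_1$, and there is none.

\smallskip\noindent\emph{Case 7: $R_h=A_7+3F$.}
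Let $u,f,f',f''$ be the words of the four components. The relevant bases are $L_z$ with $z=u+f+f'$, for the three choices of $f''$. The space $V^h(L_z)$ is spanned by $u$ and $f''$, so $h=2$ and $s=0$.

If $j$ is odd, then $z$ meets a $D_5$, and $\kappa\le2$. A characteristic element is a word $W$ containing exactly one of $f,f'$. One of $W$ and $W+z$ avoids $u$, and so has weight between $2$ and $6$. Hence $W$ cannot be adjoined, and $\gamma(M)=0$.

There is always a choice with $j$ even. If $\kappa=0$, then $\gamma(M)=\gamma(R)$ for such a choice. If $\kappa>0$, then $R$ is
$$A_7+3A_3+A_2+2A_1,\qquad A_7+D_5+2A_3+2A_1\qquad\text{or}\qquad A_7+3A_3+4A_1 .$$
Exactly one characteristic element can be adjoined, namely the octad $W=\chi+u+f''$ or $W=\chi+u$. The diagram $R\setminus W$ is $2A_3+A_2$ or $3A_3$, so $\gamma(W)=-1$.

Thus $R$ is $2$-admissible exactly when $\gamma(R)\ne1$, and then it is not $2$-good. If $\gamma(R)=1$, adjoin whichever of $y$ and $y+f''$ is isotropic. If $R'=D_4$, also adjoin the sum of $u+f''$ and a non-zero word of $D_4$. The result is root-free and good.

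\smallskip\noindent\emph{Case 8: $R_h=4F$.}
The only relevant base is $L_z$. It has $h=2$, $2j=20-\rank(R')$ and $B=4+\varepsilon$.

A good $M$ has $V(M)=V^h(M)$, so $B=0$ and $\varepsilon=4$. If $\lambda=6$, a triangle containing $z$ gives a word of weight $4$ in $R'$. Then $b=0$ and $\rank(R')\in\{6,8\}$, so $\varepsilon\ne4$. If $\lambda=4$, then $b=0$, so $R'$ is $A_4$ or $2A_2$, and $j=8$. Adjoining $y$ gives $\lambda(M)=2$, and every lattice over $L_z$ has $\gamma=\gamma(R)$. The condition $\gamma(R)=1$ leaves the two types in the table.

An admissible $M$ has $\gamma(M)=-1$. Then $G(M)$ is real, so $s\le0$ means $B=4$, that is, $\varepsilon=0$. Assume $\varepsilon=0$. The characteristic elements of $V(L_z)$ are the words $\chi+T$, where $T$ is the union of the words of $t$ components of $R_h$ and $t\equiv j\bmod2$. Adding $z$, we may assume $t\le2$. If $\kappa=0$, then $j$ is even and $\gamma(M)=\gamma(R)$. If $\kappa=2$, an isotropic $\chi+T$ has weight $4$. If $\kappa\ge4$, the possibilities are listed below. In each, $\chi+T$ can be adjoined and $\gamma(\chi+T)=-1$.
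$$
\begin{array}{l|l|l}
R_h&R'&T\text{ lies on}\\ \hline
4A_3&E_7+A_1,\ D_6+2A_1,\ D_4+4A_1,&2A_3\\
&A_5+A_2+A_1,\ 8A_1&\\
D_5+3A_3&6A_1&A_3\\
D_7+3A_3&4A_1&D_7+A_3\\
2D_5+2A_3&4A_1&D_5+A_3
\end{array}
$$

\smallskip\noindent\emph{Case 9: $R_h=6F$.}
One step of Lemma~\ref{lem:steps}\,(1) leaves $h=4$. A second step is possible only if the two steps generate a triangle, which divides the six components into three pairs. The resulting base has $h=2$. Its $V^h$ is spanned by the word of a pair, of weight $4$, and a word $T$ of weight $6$ with one component from each pair. So $s=0$, and no third step is possible.

For $6A_3+A_2$ this base has $\gamma=-1$, so $R$ is $2$-admissible and not $2$-good. For the other two types $d$ is a power of $4$. For $6A_3+2A_1$, the octad $\chi+T$ is characteristic and can be adjoined, and its sign is $\gamma(3A_3)=-1$.

For $D_5+5A_3$, let the third pair contain $D_5$. The octad of the first two pairs has $j=6$, and that of the last two has $j=7$. So an isotropic characteristic element is a word with one component from each of the first two pairs, and an even number from the third. Modulo the triangle it has weight $4$. Hence $\gamma(M)=0$, and $R$ is not $2$-admissible. \qed

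\subsection{Artin invariants}
The following completes the proof of Theorem~\ref{thm:LG}\,(2).

\begin{proposition}\label{prop:sigma2}
If $R$ is $2$-admissible, the positive elements of $S_2(R)$ form an interval with maximum $\lambda/2+[\gamma(R)=-1]$.
\end{proposition}
\begin{proof}
The interval \eqref{eq:interval} of $M$ runs from $\lambda(M)/2-[\gamma(M)\ne1]$ to $\lambda(M)/2+[\gamma(M)=-1]$. Let $M=(M^\flat)_K$ be root-free and admissible. Adjoin a basis of $K$ one element at a time, beginning with the characteristic element if $K$ contains a non-zero one. For $i\ge1$, the $i$-th lattice has the same $h,s,\gamma$ as $M$. So it is admissible, and its interval contains $\lambda/2-i$. If $K\ne0$ and $\gamma(M)=-1$, the first of these intervals also contains $\lambda/2$. Otherwise $M^\flat$ is admissible, and its interval contains $\lambda/2$. Hence the integers in the union of all the intervals are consecutive and include $\lambda/2$.

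The only larger value possible is $\lambda/2+1$. It occurs exactly when some admissible base has $\gamma=-1$, which forces $\gamma(R)=-1$. Conversely, let $\gamma(R)=-1$. Then $L$ is such a base if $R_h$ contains no octad or is $A_{15}+F$ or $A_{11}+F$. The other possibilities fall under Cases 3, 7, 8 and 9, where such a base was found.
\end{proof}

\section{Examples}
We first complete the example worked out in \cite{SZ}:
$$R=D_7+A_{11}+2A_1,\qquad d=192 .$$
At $l=3$ we have $m=\alpha=\beta=1$ and $k=n=0$, so $S_3(R)=\{0,1\}$. At $l=2$ we have $R_h=A_{11}+D_7$, $\lambda=4$, $\varepsilon=0$ and $\gamma(R)=0$. So $R$ is $2$-good and $2$-admissible, and $L_z$ gives $\sigma=1,2$. Since $\Q(\sqrt d)=\Q(\sqrt3)$, we obtain
$$\PP(R)=\{2,3\}\cup\{p\mid p\equiv\pm5\bmod12\}.$$
For $p\ge5$ this agrees with \cite{SZ}. The Artin invariant is $1$ or $2$ for $p=2$, and it is $1$ otherwise.

The exceptions at $2$ and $3$ in Theorem~\ref{thm:main}\,(1) do arise. The types $A_{13}+A_7$ and $2A_8+A_4$ are $l$-good for all $l$. The first occurs at every prime that does not split in $\Q(\sqrt7)$, except $2$. The second occurs at every prime that does not split in $\Q(\sqrt5)$, except $3$.

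The type $E_8+3A_4$ occurs only for $p=5$, with $\sigma=1,2$. The type $10A_2$ occurs only for $p=3$, with $1\le\sigma\le6$; compare \cite{SZ10}. The type $A_{15}+5A_1$, realized in \cite[Example 11]{Ko}, occurs only for $p=2$. The type $D_5+5A_3$ occurs in no characteristic.

We end with a check that is not used in the proofs. Enumerating by hand the types that are $l$-good for all $l$, by means of Theorems~\ref{thm:odd}, \ref{thm:low} and~\ref{thm:high}, gives $30$, $270$, $157$, $25$, $1$ types with $\lambda=0,2,4,6,8$, respectively. The total is $483$, the number found by machine in \cite{SZ}.

\end{document}
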